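\documentclass[12pt]{amsart}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbf R}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\Sp}{{\mathbf S}}
\newcommand{\RP}{{\mathbf{RP}}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\title[Exponential volume bounds in high codimension]{Exponential volume and entropy bounds in high codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the sharp exponential lower bound for the volume of a minimal immersion by first
eigenfunctions whose effective codimension is large compared with its dimension $m$. The
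volume is at least $2^{m/2-o(m)}$ times that of the equator, and the Veronese embeddings
attain this rate. This comes from an inequality between the entropy, the spectral gap and the
Gauss map of a shrinker in any dimension and codimension. We also obtain special cases of the
Solomon-Yau bound and of the Colding-Minicozzi entropy conjecture in higher codimension. We do
not settle either in general.
\end{abstract}

\maketitle

\section{Introduction}

A minimal submanifold of a sphere that spreads out in many directions should have large
volume. The problem of saying how large goes back to Cheng-Li-Yau, \cite{CLY}; see Ge-Li,
\cite{GL}, and Wang-Xie, \cite{WX}, for the most recent bounds. We find the sharp exponential
rate in high dimensions for immersions by first eigenfunctions. These are the immersions that
come from extremal metrics for the first eigenvalue, \cite{EI2}, and their volume is the
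conformal volume, \cite{LY}, \cite{EI1}.

Let $M^m \subset \Sp^{N-1}$ be a closed connected immersed minimal submanifold of the unit
sphere. Its density $\Theta$ and its {\emph{effective dimension}} $D$ are given by
\begin{align}
	\Theta = \frac{\Vol (M)}{\Vol (\Sp^m)} \quad {\text{and}} \quad
	\frac{1}{D} = \frac{1}{\Vol (M)^2} \int_M \int_M \langle p , p' \rangle^2 \, .
\end{align}
We always have $m+1 \leq D \leq N$. Moreover, $D=N$ when the tensor of inertia is a multiple
of the identity, as it is when the symmetries of $M$ act irreducibly on $\RR^N$. The immersion
is by first eigenfunctions if the first nonzero eigenvalue $\lambda_1 (M)$ of the Laplacian
is $m$.

\begin{Thm}	\label{t:volume}
If $\lambda_1 (M) = m$ and $n = m+1$, then
\begin{align}	\label{e:volume}
	\Theta \geq 2^{\frac{n}{2}} \, \left( \frac{n}{2\,D} \right)^{\frac{n^2}{4\,D - 2\,n}} \, .
\end{align}
\end{Thm}

The right side is one for an equator, where $D=n$, and is exponentially large in $n$ once
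$D \geq (1+\epsilon)\, n$. When $D/n$ is large, the exponential rate is optimal:

\begin{Cor}	\label{c:sharp}
For any sequence of minimal immersions by first eigenfunctions with $m \to \infty$ and
$D/m \to \infty$, we have $\liminf \, \Theta^{2/m} \geq 2$. Equality holds for the Veronese
embeddings of $\RP^m$.
\end{Cor}

In fact, the two sides of \eqref{e:volume} differ by a factor of at most $C\, \sqrt{m}$ for
$\RP^m$. The assumption on $\lambda_1$ cannot be dropped. For each $j$, there are minimal
submanifolds with $D/m \to j+1$ and $\Theta \leq C_j \, m^{j/2}$; see Subsection
\ref{ss:examples}. In particular, bounds like those of \cite{CLY} and \cite{GL}, which make no
such assumption, cannot be exponential in this range.

\vskip1mm
Theorem \ref{t:volume} is a special case of a bound for shrinkers of mean curvature flow. An
immersed $\Sigma^n \subset \RR^N$ is a shrinker if $\Delta \, x = - \frac{1}{2} \, x^{\perp}$.
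Its entropy, \cite{CM1}, is then
\begin{align}	\label{e:lambda}
	\lambda (\Sigma) = (4\,\pi)^{-\frac{n}{2}} \int_{\Sigma} \e^{-\frac{|x|^2}{4}} \, .
\end{align}
The cone over $M$ is a shrinker with entropy $\Theta$. Let $\nu$ be the probability measure on
$\Sigma$ proportional to $\e^{-|x|^2/4}$ and let $\mu_1 \leq \frac{1}{2}$ be the spectral gap
of the drift Laplacian. Write $\Pi_x$ for orthogonal projection onto $T_x \Sigma$ and
$\bar{\Pi} = \int \Pi \, d\nu$ for its mean. The variance of the Gauss map, in the
Hilbert-Schmidt norm, is
\begin{align}
	V = \int_{\Sigma} | \Pi - \bar{\Pi} |^2 \, d\nu = n - |\bar{\Pi}|^2 \, .
\end{align}
This measures the codimension. If $\bar{\Pi}$ is a multiple of the identity and $N = n+k$,
then $V = \frac{n\,k}{n+k}$.

\begin{Thm}	\label{t:entropy}
If $\Sigma^n \subset \RR^N$ is a shrinker and $v = 2\, \mu_1 \, V/n$, then
\begin{align}	\label{e:entropy}
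	\log \lambda (\Sigma) \geq \frac{n}{2} \left( \log 2 - \frac{1-v}{1+v} \, \log \frac{2}{1-v} \right)
	\geq \mu_1 \, V \, \log \frac{4}{\e} \, .
\end{align}
The second inequality is strict if $v>0$.
\end{Thm}

The spectral gap is as large as possible for a singularity that stays stable when a dimension
is added to the ambient space. Namely, proposition $3.1$ in \cite{CM3} states that an
$F$-stable shrinker that lies in a proper linear subspace has $\mu_1 \geq \frac{1}{2}$. This
gives bounds whose constants depend on neither $n$ nor $N$:

\begin{Cor}	\label{c:stable}
If $\Sigma^n \subset \RR^N$ is a complete $F$-stable shrinker in a proper linear subspace, then
$\lambda (\Sigma) \geq (4/\e)^{V/2}$. Moreover, there is a linear $n$-plane $P$, with
orthogonal projection $\Pi_P$, so that
\begin{align}	\label{e:tilt}
	\int_{\Sigma} \dist^2 (x,P) \, d\nu = \int_{\Sigma} |\Pi - \Pi_P|^2 \, d\nu \leq 11 \, \log \lambda (\Sigma) \, .
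\end{align}
\end{Cor}

These results give part of the answer to two questions about the lowest possible volume and
entropy. The first is whether a Clifford hypersurface has the least volume, after the equator,
in every codimension. For hypersurfaces this is the Solomon-Yau conjecture, proved in
\cite{MN} for $m=2$ and in \cite{O} for all $m$. For $m=2$, the Veronese surface in $\Sp^4$ is
smaller than the Clifford torus. It is immersed by first eigenfunctions and has $D = m+3$. We
show that there is no such example in high dimensions:

\begin{Cor}	\label{c:clifford}
If $m \geq 24$, $\lambda_1 (M) = m$ and $D \geq m+3$, then $\Theta > 1.44$ and $M$ has larger
volume than the smallest minimal Clifford hypersurface in $\Sp^{m+1}$.
\end{Cor}

The second is the conjecture of Colding-Minicozzi, \cite{CM2}, that the round sphere has the
least entropy among closed shrinkers in every codimension. This is known for hypersurfaces,
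\cite{CIMW}, and S. Wang, \cite{W}, recently proved it for embedded $2$-spheres. The round
$n$-sphere has entropy at most $4/\e$ for $n \geq 2$, so Theorem \ref{t:entropy} gives the
conjectured inequality whenever $\mu_1 \, V \geq 1$.

Neither question is settled here. We need a spectral gap, and $D$ and $V$ barely register a
direction in which the submanifold is very thin.

\vskip1mm
To prove Theorem \ref{t:entropy}, we bound the Fisher information of the heat kernel from both
sides. The upper bound comes from comparison with a Gaussian, as in \cite{CLY}, \cite{H} and
\cite{W}. The lower bound is a Cram\'er-Rao inequality that involves only the tangential part
of the displacement. The spectral gap forces the tangent plane to turn as heat spreads, so a
definite part of the displacement becomes normal. The relations between entropy, Fisher
information and variance are classical, \cite{Sta}, \cite{BGL}. Ni, \cite{N}, used the entropy
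of the heat kernel to detect the volume ratio under nonnegative Ricci curvature.

Throughout, a shrinker is connected and is either complete with finite entropy or the cone
over an $M$ as above, with the vertex removed.

\section{Shrinkers}

The drift Laplacian $\cL = \Delta - \frac{1}{2} \, \nabla_{x^T}$ is symmetric with respect to
$\nu$. If $\phi$ is a function on $\RR^N$ with Euclidean gradient $\bar{\nabla} \phi$, then the
shrinker equation gives
\begin{align}	\label{e:chain}
	\cL \, \phi = \Tr \left( \Pi \, \bar{\nabla}^2 \phi \right) - \frac{1}{2} \, \langle x , \bar{\nabla} \phi \rangle \, .
\end{align}
In particular,
\begin{align}	\label{e:Lx}
	\cL \, x = - \frac{1}{2} \, x \quad {\text{and}} \quad \cL \, (x \otimes x) = 2\, \Pi - x \otimes x \, .
\end{align}

Let $W$ be the closure of $C^{\infty}_c (\Sigma)$ in $W^{1,2}(\nu)$. We regard $\cL$ as the
self-adjoint operator associated with the form $\int |\nabla u|^2 \, d\nu$ on $W$. Since
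$\Sigma$ has Euclidean volume growth, all moments of $\nu$ are finite. Cutting off at infinity,
and logarithmically at the vertex in the case of a cone, shows that every polynomial lies in
$W$. By \eqref{e:chain}, $\cL$ takes polynomials into $L^2(\nu)$, so they lie in the domain of
$\cL$. Integrating \eqref{e:Lx} now gives
\begin{align}	\label{e:moments}
	\int x \, d\nu = 0 \, , \qquad \int x \otimes x \, d\nu = 2\, \bar{\Pi} \, , \qquad \int |x|^2 \, d\nu = 2\,n \, .
\end{align}
The spectral gap $\mu_1$ is the infimum of $\int |\nabla u|^2 \, d\nu$ over $u \in W$ with
$\int u \, d\nu = 0$ and $\int u^2 \, d\nu = 1$. The coordinate functions show that
$\mu_1 \leq \frac{1}{2}$. Since $\Tr \bar{\Pi} = n$, we have $V<n$ and, thus, $0 \leq v < 1$.

\subsection{Cones}

\begin{Lem}	\label{l:cone}
If $\Sigma^n$ is the cone over $M^{n-1}$, then $\lambda (\Sigma) = \Theta$ and
$V = n \, (1 - n/D)$. If $\lambda_1 (M) = n-1$, then $\mu_1 = \frac{1}{2}$.
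\end{Lem}

\begin{proof}
Polar coordinates $x = \rho \, p$ in \eqref{e:lambda} give $\lambda (\Sigma) = \Theta$. They
also show that $\nu$ is the product of the normalized volume of $M$ and a measure $\sigma$ in
$\rho$ that is the same as for $\RR^n$. By \eqref{e:moments}, $\bar{\Pi}$ is $n$ times the mean
of $p \otimes p$ over $M$. Hence, $|\bar{\Pi}|^2 = n^2/D$.

Let $\phi_0 = 1, \phi_1 , \dots$ be eigenfunctions on $M$, orthonormal for the normalized
volume, with eigenvalues $\lambda_i$. Write $u \in C^{\infty}_c (\Sigma)$ as
$\sum a_i (\rho) \, \phi_i$. Applying the Gaussian Poincar\'e inequality on $\RR^n$ to
$a_0 (|x|)$ and to $a_i (|x|) \, x_1/|x|$ gives
\begin{align}
	\int (a_0')^2 \, d\sigma &\geq \frac{1}{2} \int \Big( a_0 - \int a_0 \, d\sigma \Big)^2 \, d\sigma \, , \\
	\int \left( (a_i')^2 + \frac{n-1}{\rho^2} \, a_i^2 \right) d\sigma &\geq \frac{1}{2} \int a_i^2 \, d\sigma \, .
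\end{align}
Since $\lambda_i \geq n-1$ for $i \geq 1$, summing shows that $\int |\nabla u|^2 \, d\nu$ is at
least half the variance of $u$. This extends to $W$ by density.
\end{proof}

\section{The heat kernel}

Let $P_t = \e^{t \, \cL}$ and let $k_t (x,y)$ be its kernel with respect to $\nu$. The kernel
is smooth, positive and symmetric, and it is the increasing limit of the Dirichlet heat kernels
of an exhaustion of $\Sigma$; see \cite{G}. Since $1 \in W$, we have $P_t \, 1 = 1$. Thus,
$k_t \, d\nu \, d\nu$ is a probability measure on $\Sigma \times \Sigma$ and both marginals are
$\nu$. In particular, polynomials in $x$ and $y$ are integrable for it.

Double integrals will always be with respect to $\nu \times \nu$, and $\nabla$ and $\cL$ will
act on $x$. Set
\begin{align}
	q = \e^{-\frac{t}{2}} \, , \qquad \tau = 1 - q^2 \, , \qquad z = y - q\, x \, , \qquad \psi = \frac{1}{2} \, |z|^2 \, .
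\end{align}
By \eqref{e:chain}, we have
\begin{align}	\label{e:psi}
	\nabla \psi = - q \, \Pi_x \, z \quad {\text{and}} \quad \cL \, \psi = n \, q^2 + \frac{q}{2} \, \langle z , x \rangle \, .
\end{align}

The next lemma is a form of Huisken's monotonicity, \cite{H}. For closed surfaces, it is in the
proof of lemma $3.1$ in \cite{W}.

\begin{Lem}	\label{l:gauss}
We have $k_t \leq \lambda (\Sigma) \, g_t$, where
\begin{align}
	g_t (x,y) = \tau^{-\frac{n}{2}} \, \exp \left( \frac{|y|^2}{4} - \frac{|z|^2}{4\, \tau} \right) \, .
\end{align}
\end{Lem}

\begin{proof}
Using $\partial_t \tau = q^2$, $\partial_t z = \frac{q}{2} \, x$ and \eqref{e:psi}, we get
\begin{align}
	\partial_t \log g_t &= - \frac{n\, q^2}{2\, \tau} - \frac{q \, \langle z , x \rangle}{4\, \tau} + \frac{q^2 \, |z|^2}{4\, \tau^2} \, , \\
	\cL \, \log g_t + |\nabla \log g_t|^2 &= - \frac{n\, q^2}{2\, \tau} - \frac{q \, \langle z , x \rangle}{4\, \tau} + \frac{q^2 \, |\Pi_x \, z|^2}{4\, \tau^2} \, .
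\end{align}
Therefore, $(\partial_t - \cL) \, g_t \geq 0$. Given $h \geq 0$ in $C^{\infty}_c (\Sigma)$, it
follows that
\begin{align}
	w(x,t) = \lambda (\Sigma) \int g_t (x,y) \, h(y) \, d\nu (y)
	= (4\, \pi \, \tau)^{-\frac{n}{2}} \int_{\Sigma} \e^{- \frac{|y - q\,x|^2}{4\, \tau}} \, h(y) \, dy
\end{align}
is a nonnegative supersolution. Keep only the part of the last integral over a small graphical
neighborhood of $x$. Since $|x - q\,x| = o(\sqrt{\tau})$, we see that $w \geq h - o(1)$ locally
uniformly as $t \to 0$. By the maximum principle, $w$ is at least the Dirichlet solution with
initial value $h$ on any smooth precompact domain containing the support of $h$. Exhausting
$\Sigma$ gives $P_t \, h \leq w$. The lemma follows since $h$ was arbitrary.
\end{proof}

The mean of $|z|^2$ turns out to be the same as on a plane. However, the spectral gap makes the
tangential part smaller:

\begin{Lem}	\label{l:displace}
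For each $t>0$, we have
\begin{align}
	\iint \langle z , x \rangle \, k_t &= 0 \, , \label{e:d1} \\
	\iint |z|^2 \, k_t &= 2\, n \, \tau \, , \label{e:d2} \\
	\iint |\Pi_x \, z|^2 \, k_t &\leq 2\, n \, (1-q) \, \big( 1-v + (1+v)\, q \big) \, . \label{e:d3}
\end{align}
\end{Lem}

\begin{proof}
By \eqref{e:Lx}, we have $P_t \, x = q\, x$ and
$\partial_t \left( \e^t \, P_t (x \otimes x) \right) = 2\, \e^t \, P_t \, \Pi$. The first of
these says that $\int z \, k_t \, d\nu (y) = 0$, giving \eqref{e:d1}. Together, they give
\begin{align}	\label{e:cov}
	\int z \otimes z \, k_t \, d\nu (y) = P_t (x \otimes x) - q^2 \, x \otimes x
	= 2 \int_0^t \e^{s-t} \, (P_s \, \Pi)(x) \, ds \, .
\end{align}
Since $\Tr P_s \, \Pi = n$, the trace of \eqref{e:cov} gives \eqref{e:d2}. Taking instead the
inner product with $\Pi_x$ and integrating in $x$ gives
\begin{align}	\label{e:tang}
	\iint |\Pi_x \, z|^2 \, k_t = 2 \int_0^t \e^{s-t} \left( \int \langle \Pi , P_s \, \Pi \rangle \, d\nu \right) ds \, .
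\end{align}
The entries of $\Pi - \bar{\Pi}$ are bounded and have mean zero. By the spectral theorem,
\begin{align}
	\int \langle \Pi , P_s \, \Pi \rangle \, d\nu \leq |\bar{\Pi}|^2 + \e^{-\mu_1 \, s} \, V
	= n - \left( 1 - \e^{-\mu_1 \, s} \right) V \, .
\end{align}
The function $1 - \e^{-\mu \, s}$ is concave in $\mu$ and $0 \leq \mu_1 \leq \frac{1}{2}$, so
$1 - \e^{-\mu_1 \, s} \geq 2\, \mu_1 \, (1 - \e^{-s/2})$. Thus, \eqref{e:tang} is at most
\begin{align}
	2\, n \int_0^t \e^{s-t} \left( 1 - v + v \, \e^{-\frac{s}{2}} \right) ds
	= 2\, n \, \big( (1-v) \, (1-q^2) + 2\, v \, q \, (1-q) \big) \, .
\end{align}
This is the right side of \eqref{e:d3}.
\end{proof}

\section{Proof of Theorem \ref{t:entropy}}

Define the Fisher information $I(t) \in [0,\infty]$ by
\begin{align}
	I(t) = \iint \frac{|\nabla k_t|^2}{k_t} \, .
\end{align}
We first bound its integral from above by the entropy.

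\begin{Pro}	\label{p:upper}
For each $a>0$, we have
\begin{align}
	\int_a^{\infty} I(t) \, dt \leq \log \lambda (\Sigma) - \frac{n}{2} \, \log \left( 1 - \e^{-a} \right) \, .
\end{align}
\end{Pro}

\begin{proof}
Fix $y$ and set $u_t = k_t (\cdot , y)$. By Lemma \ref{l:gauss}, $u_{a/2}$ is bounded. Hence,
for $t \geq a$, the functions $u_t = P_{t-a/2} \, u_{a/2}$ are uniformly bounded, lie in the
domain of $\cL$, and form a $C^1$ curve in $L^2 (\nu)$. Given $\epsilon > 0$, set
$\Phi (s) = (s+\epsilon) \log (s+\epsilon)$. Since $\Phi'$ is Lipschitz on $[0,\infty)$ and $W$
contains the constants, $\Phi' (u_t) \in W$. Therefore,
\begin{align}
	\frac{d}{dt} \int \Phi (u_t) \, d\nu = \int \Phi' (u_t) \, \cL \, u_t \, d\nu
	= - \int \frac{|\nabla u_t|^2}{u_t + \epsilon} \, d\nu \, .
\end{align}
Jensen's inequality gives $\int \Phi (u_t) \, d\nu \geq \Phi (1) > 0$. Integrating from $a$ to
$\infty$, letting $\epsilon \to 0$, and then using Lemma \ref{l:gauss}, we get
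\begin{align}
	\int_a^{\infty} \int \frac{|\nabla u_t|^2}{u_t} \, d\nu \, dt \leq \int u_a \, \log u_a \, d\nu
	\leq \log \lambda (\Sigma) + \int u_a \, \log g_a (\cdot , y) \, d\nu \, .
\end{align}
Now integrate in $y$. With $\tau = 1 - \e^{-a}$, \eqref{e:moments} and \eqref{e:d2} give
\begin{align}
	\iint k_a \, \log g_a = - \frac{n}{2} \, \log \tau + \frac{2\, n}{4} - \frac{2\, n \, \tau}{4\, \tau}
	= - \frac{n}{2} \, \log \tau \, .
\end{align}
\end{proof}

\begin{Pro}	\label{p:lower}
For each $t>0$, we have
\begin{align}
	I(t) \geq \frac{n \, q^2}{2\, (1-q) \, \big( 1-v + (1+v)\, q \big)} \, .
\end{align}
\end{Pro}

\begin{proof}
We may assume that $I(t) < \infty$. For fixed $y$, the function $\psi$ is a polynomial in $x$
and $k_t (\cdot , y) \in W$, so we can integrate by parts in $x$. Using \eqref{e:psi},
\eqref{e:d1} and the Cauchy-Schwarz inequality gives
\begin{align}
	n \, q^2 = \iint k_t \, \cL \, \psi = q \iint \langle \nabla k_t , \Pi_x \, z \rangle
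	\leq q \, \sqrt{I(t)} \, \left( \iint |\Pi_x \, z|^2 \, k_t \right)^{\frac{1}{2}} \, .
\end{align}
Square this and use \eqref{e:d3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:entropy}]
Set $b = \e^{-a/2}$ and change variables from $t$ to $q$, so that $dt = -2\, dq/q$. Since
$-\frac{1}{2} \log (1-b^2) = \int_0^b \frac{q}{1-q^2} \, dq$, Propositions \ref{p:upper} and
\ref{p:lower} give
\begin{align}
	\log \lambda (\Sigma) &\geq n \int_0^b \frac{q}{1-q} \left( \frac{1}{1-v+(1+v)\, q} - \frac{1}{1+q} \right) dq \notag \\
	&= n \int_0^b \frac{v \, q \, dq}{(1+q) \, \big( 1 + q - v \, (1-q) \big)} \, .
\end{align}
Letting $b \to 1$, we get $\log \lambda (\Sigma) \geq \frac{n}{2} \, \Psi (v)$, where
\begin{align}	\label{e:Psi}
	\Psi (v) = \int_0^1 \frac{2\, v \, q \, dq}{(1+q) \, \big( 1 + q - v \, (1-q) \big)} \, .
\end{align}
The first claim follows by partial fractions:
\begin{align}
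	\Psi (v) = \int_0^1 \left( \frac{1}{1+q} - \frac{1-v}{1-v+(1+v)\, q} \right) dq
	= \log 2 - \frac{1-v}{1+v} \, \log \frac{2}{1-v} \, .
\end{align}
For the second, \eqref{e:Psi} gives
$\Psi (v) \geq \int_0^1 \frac{2\, v \, q}{(1+q)^2} \, dq = v \, \log \frac{4}{\e}$, with strict
inequality if $v>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:stable}]
Proposition $3.1$ in \cite{CM3} gives $\mu_1 = \frac{1}{2}$, so the first claim follows from
\eqref{e:entropy}. The mean of $\langle \Pi , \bar{\Pi} \rangle$ is $n - V$. Hence, some tangent
plane $P$ has $\langle \Pi_P , \bar{\Pi} \rangle \geq n - V$. By \eqref{e:moments}, both
integrals in \eqref{e:tilt} are equal to
\begin{align}
	2\, n - 2\, \langle \Pi_P , \bar{\Pi} \rangle \leq 2\, V \leq \frac{4\, \log \lambda (\Sigma)}{\log (4/\e)}
	\leq 11 \, \log \lambda (\Sigma) \, .
\end{align}
\end{proof}

\section{Volume bounds}

\begin{proof}[Proof of Theorem \ref{t:volume}]
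By Lemma \ref{l:cone}, the cone over $M$ has entropy $\Theta$ and $v = 1 - n/D$. Thus,
$\frac{1-v}{1+v} = \frac{n}{2\,D - n}$ and $\frac{2}{1-v} = \frac{2\,D}{n}$. Putting these in
\eqref{e:entropy} gives \eqref{e:volume}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:clifford}]
We have $n \geq 25$ and $v \geq \frac{2}{n+2}$. By \eqref{e:Psi}, $\Psi$ is increasing and
\begin{align}
	\log \Theta \geq \frac{n}{2} \, \Psi \left( \frac{2}{n+2} \right)
	= \int_0^1 \frac{2\, q \, dq}{(1+q) \, (1 + q + 4\, q/n)} \, .
\end{align}
The last integral increases with $n$. At $n=25$, it is
\begin{align}
	\frac{25}{2} \left( \log 2 - \frac{25}{29} \, \log \frac{54}{25} \right) > 0.365 > \log 1.44 \, .
\end{align}

Let $\Lambda_j = \Vol (\Sp^j) \left( \frac{j}{2\, \pi \, \e} \right)^{j/2}$ be the entropy of
the round $j$-sphere. By \cite{Sto}, $\Lambda_j$ decreases to $\sqrt{2}$. Write $m = i+j$ with
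$i , j \geq 12$. The Clifford hypersurface $\Sp^i_{\sqrt{i/m}} \times \Sp^j_{\sqrt{j/m}}$ has
density $\Lambda_i \, \Lambda_j / \Lambda_m \leq \Lambda_{12}^2 / \sqrt{2}$. This is less than
$1.44$, since $\Lambda_{12} = \frac{128}{10395} \left( \frac{6}{\e} \right)^6 < 1.425$.
\end{proof}

\subsection{Examples}	\label{ss:examples}

\begin{proof}[Proof of Corollary \ref{c:sharp}]
With $s = 2\, D/n$, \eqref{e:volume} reads
\begin{align}	\label{e:s}
	\Theta^{\frac{2}{n}} \geq 2 \, s^{-\frac{1}{s-1}} \, .
\end{align}
The right side tends to $2$ as $s \to \infty$, giving the first claim.

The Veronese embedding of $\RP^m$ is given by an orthonormal basis of the harmonic quadratic
polynomials on $\RR^{m+1}$, which form the first eigenspace. The orthogonal group acts
irreducibly on this space, so $D = N = \frac{1}{2} \, m \, (m+3)$. The eigenvalue on the unit
sphere is $2\, (m+1)$, so the induced metric is $\frac{2\,(m+1)}{m}$ times the standard one.
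Therefore,
\begin{align}	\label{e:veronese}
	\Theta = \frac{1}{2} \left( \frac{2\, (m+1)}{m} \right)^{\frac{m}{2}} < 2^{\frac{m}{2}} \, .
\end{align}
This gives the second claim.
\end{proof}

For the Veronese embedding, $s = n + 1 - 2/n$. Thus, the lower bound for $\Theta$ in
\eqref{e:s} is at least $c \, 2^{n/2} / \sqrt{n}$ for a universal $c>0$. By \eqref{e:veronese},
it is within a factor $C \, \sqrt{m}$ of the true value.

To see that the assumption on $\lambda_1$ is needed, fix $j \geq 1$ and map the product of unit
spheres $\Sp^j \times \Sp^{m-j}$ to the unit sphere of $\RR^{j+1} \otimes \RR^{m-j+1}$ by
$(a,b) \to a \otimes b$. This is an isometric immersion. It is minimal since its coordinates
are eigenfunctions with eigenvalue $j + (m-j) = m$. The symmetries act irreducibly, so
$D = (j+1) \, (m-j+1)$. However,
\begin{align}
	\Theta = \frac{\Vol (\Sp^j) \, \Vol (\Sp^{m-j})}{\Vol (\Sp^m)} \leq C_j \, m^{\frac{j}{2}} \, .
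\end{align}

\subsection{Special Lagrangian cones}

Suppose that $\Sigma \subset \CC^n$ is a special Lagrangian cone with closed connected embedded
link $M$. If $\Sigma$ is stable in the sense of Joyce, \cite{J}, then $M$ has no eigenvalue in
$(0,n-1)$, so Theorem \ref{t:volume} applies. In this case, a single symmetry determines $D$.

\begin{Cor}
If $\Sigma \subset \CC^n$ is stable and is invariant under multiplication by a unit complex
number $\zeta \ne \pm 1$, then $\Theta \geq 2^{n/6}$.
\end{Cor}

\begin{proof}
Let $J$ be the complex structure. Since $\Sigma$ is Lagrangian, $\Pi + J \, \Pi \, J^{-1}$ is
the identity at each point. The mean $\bar{\Pi}$ commutes with $\zeta$ and, since $\zeta$ is not
real, it commutes with $J$. Hence, $\bar{\Pi}$ is half the identity and $D = 2\, n$. Now
\eqref{e:volume} gives $\Theta \geq 2^{n/2} \, 4^{-n/6} = 2^{n/6}$.
\end{proof}

\end{document}
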